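# Arbitrary Critical Exponents in Mapping Class Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for a surface of genus $g\le 2$ with $n$ punctures, the critical exponents of the subgroups of the mapping class group, acting on Teichmüller space, form the whole interval
$$[0,\;6g-6+2n].$$
In every higher genus we realize at least the first $11/12$ of this interval. The proof shows that large critical exponents are determined, uniformly over all subgroups, by the norms of finite-range operators on coset spaces. We then tune these norms by cutting and gluing covers of the surfaces in the Birman exact sequence.

## 1 Introduction

Let $S=S_{g,n}$ be an orientable surface of genus $g$ with $n$ punctures, and assume that $h=h(S):=6g-6+2n$ is positive. The mapping class group $\mathrm{Mod}(S)$ acts properly by isometries on Teichmüller space $\mathcal T$ with the Teichmüller metric $d$. Fix $o\in\mathcal T$. The *critical exponent* of a subgroup $\Lambda\le \mathrm{Mod}(S)$ is
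$$\delta(\Lambda):=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Lambda: d(o,\gamma o)\le R\}.$$
The set of all these numbers is the *growth spectrum* $\mathrm{Spec}(S)$.

The full group has exponent $h$, by Athreya, Bufetov, Eskin and Mirzakhani [4]. Hence $\mathrm{Spec}(S)\subseteq[0,h]$, and the problem is to decide whether there is any other restriction.

**Question 1.1.** Which numbers in $[0,h]$ are critical exponents of subgroups of $\mathrm{Mod}(S)$?

Coulon [8] studied the extreme values of the growth spectrum for a class of actions that includes this one. Coulon, Louvaris, Wise and Yehuda [9] proved that the spectrum is a full interval for free and surface groups acting convex cocompactly on Gromov hyperbolic spaces. For $h>2$, Teichmüller space is not hyperbolic, and to our knowledge $\mathrm{Spec}(S)$ had not been determined for any such surface. We answer Question 1.1 in genus at most two, for any number of punctures.

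**Theorem 1.2.** If $g\le2$, then $\mathrm{Spec}(S_{g,n})=[0,6g-6+2n]$.

In higher genus we obtain most of the interval.

**Theorem 1.3.** If $g\ge3$, then $\mathrm{Spec}(S_{g,n})\supseteq\big[0,\,h-\lfloor\frac{g-1}2\rfloor\big]\supseteq\big[0,\frac{11}{12}h\big]$.

We do not determine the rest of the spectrum when $g\geq 3$.

In Theorem 1.2, the exponents in $[0,h-1]$ come from Schottky groups and, by induction, from subgroups that fix a curve. The main work is the following.

**Theorem 1.4.** If $g\le2$ and $h-1<t<h$, then some subgroup of $\mathrm{Mod}(S)$ has critical exponent $t$.

For $g\le 2$, a finite-index subgroup of $\mathrm{Mod}(S)$ has a normal series whose infinite factors are fundamental groups of surfaces. We find the factor $H/N$ across which the exponent passes $t$, and proceed as follows.

1. Take a finite cover, of large injectivity radius, of the surface with fundamental group $H/N$.
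2. Cut it along curves and arcs, one at a time, until the corresponding subgroup of $H$ has exponent slightly below $t$.
3. Glue together infinitely many surfaces obtained in this way, with exponents tending to $t$.

### 1.1 Proof techniques

The first difficulty is that a critical exponent depends on arbitrarily long geodesics, so the effect of one cut is hard to estimate. We replace $\delta(\Lambda)$ by the norm of a truncated Poincaré series acting on the cosets of $\Lambda$. Proposition 3.1 says that each controls the other above $h-1$, with constants independent of $\Lambda$. This is an analogue of the relation between the critical exponent and the bottom of the spectrum of a hyperbolic manifold [18]. We use two results in place of hyperbolicity. Geodesics that stay in the thin part grow at rate at most about $h-1$ [12], and geodesics that spend a definite proportion of time in the thick part form thin triangles [11].

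The second difficulty is that $\mathrm{Mod}(S)$ twists the surface by infinitely many homeomorphisms, and all of its twisted metrics contribute to the norm. We use operator norm localization [6] to treat them one at a time, at the cost of a factor $2$. Each cut is then made in the metric that currently contributes most. The gluing must work in all the metrics at once, and we arrange this with self-intersection numbers, in the spirit of Birman and Series [5].

### 1.2 Related work

For closed surfaces, normal subgroups of $\mathrm{Mod}(S)$ are better understood than general ones. Infinite normal subgroups have exponent greater than $h/2$ [2, 8], and this extends to confined subgroups [7]. The estimate of [12] was applied to growth problems by Arzhantseva, Cashen and Tao [3] and by Yang [19].

For free groups acting on their Cayley trees, the density of the spectrum is due to Louvaris, Wise and Yehuda [16]. The passage from density to exact values, through an increasing union of groups generated by far-apart conjugates, is the one used in [9]. Alon and Wei [1] and Dong and McKenzie [10] prescribe the spectral radius of an infinite regular graph by deleting parts of a finite graph and attaching trees. Our cutting step is a version of this technique for surfaces.

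## 2 Preliminaries

**Notation.** Throughout, $G$ is a finite-index subgroup of $\mathrm{Mod}(S)$, and $|a|:=d(o,ao)$. We write $\mathcal T_D$ for the closed $D$-neighborhood of the orbit $Go$, and $\mathrm{PMod}$ for the group of mapping classes that fix each puncture. The number $\delta(\Lambda)$ is the abscissa of convergence of $\sum_{\gamma\in\Lambda}e^{-s|\gamma|}$. It does not depend on $o$, and it is unchanged by conjugation and by passing to a finite-index subgroup.

For $\Lambda\le G$ and $a\in G$, let $T_a$ be the unitary operator on $\ell^2(\Lambda\backslash G)$ given by $(T_a\psi)(\Lambda x)=\psi(\Lambda xa)$. Put $T_{\mathcal A}:=\sum_{a\in\mathcal A}T_a$ for a finite set $\mathcal A$, and
$$P_{s,L}:=\sum_{a\in G,\ |a|\le L}e^{-s|a|}T_a,\qquad \rho_{s,L}(\Lambda):=\|P_{s,L}\|_{\ell^2(\Lambda\backslash G)}.$$
The operator $P_{s,L}$ is symmetric and has nonnegative entries.

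### 2.1 Counting and thin triangles

**Lemma 2.1** ([4]; see [3, Section 10] and [12] for punctured surfaces). We have $\#\{a\in G:|a|\le R\}=e^{(h+o(1))R}$.

Let $\mathcal E_D$ be the set of $e\in G$ such that either $|e|\le 2D+1$, or some geodesic from $B(o,D+1)$ to $B(eo,D+1)$ has interior disjoint from $\mathcal T_D$.

**Lemma 2.2** ([12, Theorem 1.7]; see also [3, Section 10]). For every $s>h-1$ there is $D>0$ such that $\sum_{e\in\mathcal E_D}e^{-s|e|}<\infty$.

This is the case $j=\theta=1$ of the cited theorem. One sums it over the finitely many strata and over a finite cover of $B(o,D+1)$ by small balls.

**Lemma 2.3** ([11, Theorem A]). For all $D>0$ and $0<\theta\le1$ there are $C,K$ with the following property. If a subinterval $I$ of a geodesic $[p_1,p_2]$ has length at least $K$, and at least a proportion $\theta$ of it lies in $\mathcal T_D$, then for every $p_3\in\mathcal T$ some point of $I$ is within $C$ of $[p_1,p_3]\cup[p_2,p_3]$.

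The reference treats closed surfaces. If $S$ has punctures, take a finite cover that is ramified at every point over a puncture and closes up to a surface $S'$ of genus at least two. Lifting embeds $\mathcal T$ isometrically in $\mathcal T(S')$. A finite-index subgroup of $G$ lifts to $S'$, so $\mathcal T_D$ lands in a thick part. The punctured case follows.

### 2.2 Schottky groups and reducible groups

**Lemma 2.4.** For every $S$ with $h>0$, we have $[0,1)\subseteq\mathrm{Spec}(S)$.

*Proof.* Thurston's construction on two filling curves [13, Chapter 14] gives an isometrically embedded hyperbolic plane of curvature $-4$ in $\mathcal T$. A subgroup of $\mathrm{Mod}(S)$ acts on this plane, with finite kernel, as a non-elementary Fuchsian group containing a parabolic. After taking a power and changing coordinates, this Fuchsian group contains $u:z\mapsto z+1$ and a hyperbolic element with both fixed points in $(0,\frac12)$.

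Let $b$ be a high power of this hyperbolic element, with translation length $\ell$. The elements $b_j=u^jbu^{-j}$ are free generators of a Schottky group. With $o$ on the axis of $b$, a reduced word $\gamma=b_{j_1}^{\pm1}\cdots b_{j_k}^{\pm1}$ satisfies
$$|\gamma|=k\ell+\sum_{i=0}^k\log(1+|j_i-j_{i+1}|)+O(k),\qquad j_0=j_{k+1}=0.\tag{2.1}$$
Indeed, the successive blocks $u^{j_{i+1}-j_i}b^{\pm1}$ are long and meet with bounded Gromov products. The implied constant does not depend on the power chosen.

Fix $0<t<1$. Let $x_m=\lceil(m\log^2m)^{1/t}\rceil$ and $J=\{x_m:m\ge3\}$. Then
$$\sup_{j\in J\cup\{0\}}\ \sum_{j'\in J}(1+|j-j'|)^{-t}<\infty.\tag{2.2}$$
To see this, use $1+|x_m-x_{m'}|\gtrsim|m-m'|\,x_m/m$ when $m/2<m'<2m$, and $1+|x_m-x_{m'}|\gtrsim\max(x_m,x_{m'})$ otherwise.

By (2.1) and (2.2), the Poincaré series of $\langle b_j:j\in J\rangle$ converges at $t$ if $\ell$ is large. For $s<t$, the positive words of length $k$ in the letters $b_{x_m}$, $M<m\le2M$, contribute at least $(cM)^k(1+x_{2M})^{-s(k+1)}$, where $c>0$ is independent of $M$. Since $Mx_{2M}^{-s}\to\infty$, the series diverges at $s$. So the exponent is $t$. $\square$

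**Lemma 2.5.** Let $\alpha$ be a multicurve with $k$ components, and let $S_1,\dots,S_m$ be the components of $S\setminus\alpha$.

1. For each $j$, we have $k+\mathrm{Spec}(S_j)\subseteq\mathrm{Spec}(S)$.
2. If $\mathrm{Spec}(S_j)=[0,h(S_j)]$ for all $j$, then $[k,h-k]\subseteq\mathrm{Spec}(S)$.

Here a pair of pants has $h=0$ and spectrum $\{0\}$.

*Proof.* Let $\Gamma_\alpha\le\mathrm{PMod}(S)$ be the subgroup that fixes each oriented component of $\alpha$. There is an exact sequence
$$1\to\mathbb Z^k\to\Gamma_\alpha\to\prod_j\mathrm{PMod}(S_j)\to1,$$
whose kernel is generated by the twists about $\alpha$. Write $(\gamma_j)$ for the image of $\gamma$.

Minsky's product theorem [17] concerns the region where $\alpha$ is sufficiently short. There, Fenchel–Nielsen coordinates identify $d$, up to an additive constant, with the supremum metric on $\prod_j\mathcal T(S_j)\times(\mathbb H^2)^k$. Each $\mathbb H^2$ has curvature $-4$, and its coordinates are the twist $t_i$ and the reciprocal length of a component of $\alpha$. The projection to $\mathcal T(S_j)$ changes the extremal lengths of curves in $S_j$ by a bounded factor, so by Kerckhoff's formula it is equivariant up to bounded error. Taking $o$ in this region gives
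$$|\gamma|=\max\Big\{\max_j|\gamma_j|,\ \max_i\log^+|t_i(\gamma o)|\Big\}+O(1)\qquad(\gamma\in\Gamma_\alpha).$$

A Dehn twist shifts one $t_i$ by $1$. Thus each coset of $\mathbb Z^k$ has $\asymp e^{kR}$ elements with all $|t_i(\gamma o)|\le e^R$. Let $\Lambda$ be the preimage of $\prod_j\Lambda_j$, where $\Lambda_j\le\mathrm{PMod}(S_j)$. Then
$$\#\{\gamma\in\Lambda:|\gamma|\le R\}\asymp e^{kR}\prod_j\#\{\gamma_j\in\Lambda_j:|\gamma_j|\le R+O(1)\}.$$
If all but one of the $\Lambda_j$ are trivial or equal to $\mathrm{PMod}(S_j)$, Lemma 2.1 gives $\delta(\Lambda)=k+\sum_j\delta(\Lambda_j)$. Both claims follow, since $\sum_jh(S_j)=h-2k$. $\square$

### 2.3 Surface layers

A group $Q$ has *property A* if for every finite $E\subset Q$ and $\varepsilon>0$ there are a finite set $B\subset Q$ and nonnegative unit vectors $\xi_q\in\ell^2(Q)$, $q\in Q$, such that $\xi_q$ is supported in $qB^{-1}$ and $\langle\xi_q,\xi_{qa}\rangle\ge1-\varepsilon$ for all $a\in E$. Mapping class groups and their subgroups have property A [14, 15].

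**Definition 2.6.** A pair $N<H$ of normal subgroups of $G$ is a *surface layer* if:

1. $F:=H/N$ is the fundamental group of a compact orientable surface $\Sigma$ with $\chi(\Sigma)<0$;
2. conjugation by any element of $G$ acts on $F$, up to an inner automorphism, as a homeomorphism of $\Sigma$ that is the identity on $\partial\Sigma$;
3. $G/H$ has property A.

For $\Lambda\le F$, we write $\delta(\Lambda)$ and $\rho_{s,L}(\Lambda)$ for the values of these quantities on the preimage of $\Lambda$ in $H$.

**Lemma 2.7.** If $g\le2$, then some finite-index $G\le\mathrm{Mod}(S)$ has normal subgroups $1=N_0<\dots<N_k=G$ such that each step is a surface layer or has index two.

*Proof.* Forget the punctures one at a time. The Birman exact sequence [13, Chapter 4] reads
$$1\to\pi_1(S_{g,j})\to\mathrm{PMod}(S_{g,j+1})\to\mathrm{PMod}(S_{g,j})\to1,$$
and conjugation acts on the kernel through the natural action of homeomorphisms. So each step gives a surface layer.

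For $g=0$ we stop at the trivial group $\mathrm{PMod}(S_{0,3})$. For $g=1$ we stop at $\mathrm{Mod}(S_{1,1})=\mathrm{SL}_2(\mathbb Z)$, and take $G$ to be the preimage of a free subgroup of finite index. This free group is the last layer, and $G$ acts on it by inner automorphisms.

For $g=2$ we stop at $\mathrm{Mod}(S_{2,0})$. By the Birman–Hilden theorem [13, Chapter 9], its quotient by the hyperelliptic involution is $\mathrm{Mod}(S_{0,6})$. We take $G$ to be the preimage of $\mathrm{PMod}(S_{0,6})$ and continue as in genus zero. $\square$

## 3 Proof of Theorems 1.2–1.4

The argument rests on three propositions. The first holds in every genus and is proved in Section 4.

**Proposition 3.1.** Let $h-1<s_1<s<s_2$.

(a) There is $A=A(s_1,s)$ such that every $\Lambda\le G$ with $\delta(\Lambda)\le s_1$ has $\rho_{s,L}(\Lambda)\le A$ for all $L$.

(b) For every $A'$ there is $L=L(s,s_2,A')$ such that every $\Lambda\le G$ with $\rho_{s,L}(\Lambda)\le A'$ has $\delta(\Lambda)\le s_2$.

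The other two are proved in Section 5. In both, $F=H/N$ is a surface layer and $s,L>0$ are arbitrary.

**Proposition 3.2.** There are finitely generated subgroups $F\ge\Lambda_0>\Lambda_1>\dots>\Lambda_k=1$ such that $\Lambda_0$ has finite index in $F$ and $\rho_{s,L}(\Lambda_i)\le5\rho_{s,L}(\Lambda_{i+1})$ for all $i<k$.

**Proposition 3.3.** Let $\Lambda_1,\Lambda_2\le F$ be nontrivial, finitely generated and of infinite index. Then there is $y\in F$ such that
$$\rho_{s,L}\big(\langle\Lambda_1,y\Lambda_2y^{-1}\rangle\big)\le2\rho_{s,L}(\Lambda_1)+2\rho_{s,L}(\Lambda_2).$$

The constants $5$ and $2$ do not depend on $L$. This lets us choose $L$ last.

*Proof of Theorem 1.4.* Take the series of Lemma 2.7. Its exponents increase from $0$ to $h$ and do not change at a step of index two. If one of them equals $t$, we are done. Otherwise there is a surface layer $F=H/N$ with $\delta(N)<t<\delta(H)$. Put $t_0=\max\{h-1,\delta(N)\}$, and let
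$$\mathcal C=\{\Lambda\le F\text{ finitely generated}:\ t_0<\delta(\Lambda)<t\}.$$
Every member of $\mathcal C$ is nontrivial and has infinite index in $F$.

*Step 1: the supremum of $\delta$ on $\mathcal C$ is $t$.* Let $t_0<s_1<s<s_2<t$. Take $A=A(s_1,s)$, then $L=L(s,s_2,5A)$, and then the chain of Proposition 3.2. Since $\delta(\Lambda_0)=\delta(H)>s_2$, we have $\rho_{s,L}(\Lambda_0)>5A$. Since $\delta(\Lambda_k)=\delta(N)\le s_1$, we have $\rho_{s,L}(\Lambda_k)\le A$.

Let $i$ be the last index with $\rho_{s,L}(\Lambda_i)>A$. Then $A<\rho_{s,L}(\Lambda_i)\le5A$, so $s_1<\delta(\Lambda_i)\le s_2$ by Proposition 3.1. We may take $s_1$ arbitrarily close to $t$.

*Step 2: if $\Lambda_1,\Lambda_2\in\mathcal C$, then $\langle\Lambda_1,y\Lambda_2y^{-1}\rangle\in\mathcal C$ for some $y\in F$.* Let $s_1=\max_i\delta(\Lambda_i)$, and choose $s_1<s<s_2<t$. Take $A=A(s_1,s)$ and $L=L(s,s_2,4A)$. The group given by Proposition 3.3 has $\rho_{s,L}\le4A$, so its exponent is at most $s_2$.

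*Step 3: the limit.* Steps 1 and 2 give an increasing sequence $M_1\le M_2\le\cdots$ in $\mathcal C$ with $\delta(M_j)\to t$. Its union $M$ has $\delta(M)\ge t$.

Fix $t<s<s_2$ and put $A=A(t,s)$. Then $\rho_{s,L}(M_j)\le A$ for all $j$ and $L$. The matrix of $P_{s,L}$ on a finite set of cosets of $M$ depends only on which of finitely many elements lie in $M$. It therefore also occurs for $M_j$ when $j$ is large. Hence $\rho_{s,L}(M)\le A$ for all $L$, and $\delta(M)\le s_2$. Letting $s_2\downarrow t$ gives $\delta(M)=t$. $\square$

*Proof of Theorem 1.2.* We induct on $h$. Cutting $S$ along any essential curve leaves components of genus at most two and smaller $h$. By induction and Lemma 2.5(2), $[1,h-1]\subseteq\mathrm{Spec}(S)$. This includes the base case $h=2$, where the components are pairs of pants. Lemma 2.4 supplies $[0,1)$, Theorem 1.4 supplies $(h-1,h)$, and the full group has exponent $h$. $\square$

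*Proof of Theorem 1.3.* Let $k=\lfloor(g-1)/2\rfloor$. We can cut $S$ along $k$ separating curves into pieces of genus at most two. Theorem 1.2 and Lemma 2.5(2) then give $[k,h-k]\subseteq\mathrm{Spec}(S)$.

For $0\le j<k$, cut along $j$ curves with connected complement. Lemmas 2.4 and 2.5(1) give $[j,j+1)\subseteq\mathrm{Spec}(S)$. Finally, $k\le h/12$. $\square$

## 4 Critical exponents and operator norms

### 4.1 Decomposing a geodesic

Fix $D$. For $a\in G$, let $c_a:[0,|a|]\to\mathcal T$ be the geodesic from $o$ to $ao$. We define *marks* $0=\tau_0\le\tau_1\le\dots\le\tau_m=|a|$, with $m\ge1$, as follows. If $\tau_i+1>|a|$, put $\tau_{i+1}=|a|$. Otherwise, let $\tau_{i+1}$ be the first time $\tau\ge\tau_i+1$ with $c_a(\tau)\in\mathcal T_D$. Stop on reaching $|a|$.

Choose $a_i\in G$ with $d(a_io,c_a(\tau_i))\le D$, taking $a_0=1$ and $a_m=a$. By construction,
$$a_i^{-1}a_{i+1}\in\mathcal E_D,\qquad |a_i^{-1}a_j|\le\tau_j-\tau_i+2D\quad(i\le j).\tag{4.1}$$

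### 4.2 Proof of Proposition 3.1(b)

By Lemma 2.2, choose $D$ with $Z:=\sum_{e\in\mathcal E_D}e^{-s|e|}<\infty$. The operator $E=\sum_{e\in\mathcal E_D}e^{-s|e|}T_e$ has norm at most $Z$. Choose $L_0$ so large that $\beta:=e^{4sD-(s_2-s)L_0}$ satisfies $\beta A'Z<1$, and put $L=L_0+2D$.

We factor each $\gamma\in\Lambda$ by running along its marks. Suppose we are at $\tau_i$. If $|\gamma|-\tau_i\le L_0$, record the remaining factor $a_i^{-1}\gamma$ and stop. Otherwise, let $\tau_j$ be the last mark with $\tau_j\le\tau_i+L_0$. Record $b=a_i^{-1}a_j$ and $e=a_j^{-1}a_{j+1}$, and move to $\tau_{j+1}$.

Such a move takes time $\lambda>L_0$. By (4.1), $|b|\le L$ and $|b|+|e|\le\lambda+4D$, so $e^{-s_2\lambda}\le\beta e^{-s|b|}e^{-s|e|}$. We obtain a factorization $\gamma=b_1e_1\cdots b_ke_kb_{k+1}$, with $|b_i|\le L$ and $e_i\in\mathcal E_D$, such that
$$e^{-s_2|\gamma|}\le e^{2sD}\beta^k\prod_{i=1}^{k+1}e^{-s|b_i|}\prod_{i=1}^ke^{-s|e_i|}.$$
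Let $\mathbf 1_\Lambda$ be the indicator of the trivial coset. Summing over all such products that lie in $\Lambda$ gives
$$\sum_{\gamma\in\Lambda}e^{-s_2|\gamma|}\le e^{2sD}\sum_{k\ge0}\beta^k\big\langle(P_{s,L}E)^kP_{s,L}\mathbf 1_\Lambda,\mathbf 1_\Lambda\big\rangle\le e^{2sD}A'\sum_{k\ge0}(\beta A'Z)^k<\infty.\qquad\square$$

### 4.3 Proof of Proposition 3.1(a)

For integers $R\ge0$, let $\mathcal S_R=\{a\in G:R-1<|a|\le R\}$. Define
$$U(R)=\sup_{\Lambda:\ \delta(\Lambda)\le s_1}\|T_{\mathcal S_R}\|_{\ell^2(\Lambda\backslash G)},\qquad\sigma=\limsup_{R\to\infty}\frac1R\log U(R).$$
Lemma 2.1 gives $\sigma\le h$. It suffices to prove $\sigma\le s_1$, for then we can take $A=\sum_Re^{-s(R-1)}U(R)$.

Suppose that $\sigma>s_1$. Fix $s'\in(s_1,\sigma)$ and $\eta\in(0,\frac12)$ with $s'(1+10\eta)<\sigma$. Choose $D$ with $Z:=\sum_{e\in\mathcal E_D}e^{-s_1|e|}<\infty$. Then choose $\theta\in(0,1)$ with
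$$\theta\log(Ze^{2s_1D})\le(\sigma-s_1)/2.\tag{4.2}$$

Call $a\in\mathcal S_R$ *regular* if every subinterval of $c_a$ of length $\eta R$ spends time at least $\theta\eta R$ in $\mathcal T_{D+1}$. Let $\mathcal A$ be the set of regular elements and $\mathcal B$ the set of the others. We show that $\|T_{\mathcal B}\|$ and $\|T_{\mathcal A}\|$ both grow at a rate strictly below $\sigma$, uniformly over $\Lambda$ with $\delta(\Lambda)\le s_1$. This contradicts the definition of $\sigma$. Implied constants below do not depend on $R$ or $\Lambda$.

**Irregular elements.** Let $a\in\mathcal B$, and let $I$ be an interval on which regularity fails. For one unit of time after each mark, $c_a$ stays in $\mathcal T_{D+1}$. So $I$ contains at most $\theta\eta R+2$ marks. Extend $I$ to the nearest mark on each side, and let $\lambda\ge\eta R$ be its new length. By (4.1),
$$a=a'e_1\cdots e_ma'',\qquad e_i\in\mathcal E_D,\qquad m\le\theta\eta R+3,$$
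where $\sum_i|e_i|\le\lambda+2Dm$ and $|a'|+|a''|\le R-\lambda+4D$.

There are $O(R^4)$ choices for the integers $\lceil|a'|\rceil$, $\lceil|a''|\rceil$, $\lceil\lambda\rceil$ and $m$. For each choice, the number of tuples $(e_1,\dots,e_m)$ is $O(Z^me^{s_1(\lambda+2Dm)})$. We bound the sums over $a'$ and $a''$ using $U(R')=O_\varepsilon(e^{(\sigma+\varepsilon)R'})$. All the operators have nonnegative entries, so (4.2) gives
$$\|T_{\mathcal B}\|\lesssim_\varepsilon R^4\max_{\lambda\ge\eta R}\,e^{(\sigma+\varepsilon)(R-\lambda)+s_1\lambda}\,(Ze^{2s_1D})^{\theta\eta R}\le R^4e^{(\sigma+\varepsilon-(\sigma-s_1)\eta/2)R}.$$
For small $\varepsilon$, this rate is below $\sigma$.

**Regular elements.** We claim that for large $R$ and every $p\in\mathcal T$,
$$\sum_{a\in\mathcal A}e^{-s'd(p,ao)}\le\kappa_R\,e^{-s'd(p,o)},\qquad\kappa_R=O\big(Re^{s'(1+10\eta)R}\big).\tag{4.3}$$

Let $j(a)=\frac12\big(|a|+d(o,p)-d(p,ao)\big)$, and let $\mathcal A_i=\{a\in\mathcal A:\lfloor j(a)\rfloor=i\}$ for $0\le i\le R$. Write $p_\tau$ for the point of $[o,p]$ at distance $\tau$ from $o$. We first show that
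$$d(c_a(i),p_i)\le2\eta R+O(1)\qquad(a\in\mathcal A_i).\tag{4.4}$$

Take $C,K$ from Lemma 2.3 for $D+1$ and $\theta$, and assume $\eta R\ge K$. If $i<\eta R+C+1$, then (4.4) is trivial. Otherwise, the lemma gives a time $\tau\in[i-C-1-\eta R,\ i-C-1]$ at which $c_a(\tau)$ is within $C$ of $[o,p]\cup[p,ao]$. If it were within $C$ of $[p,ao]$, we would have
$$d(p,ao)\ge\big(d(o,p)-\tau\big)+\big(|a|-\tau\big)-2C.$$
This gives $j(a)\le\tau+C<i$, which is false. So $c_a(\tau)$ is within $C$ of $[o,p]$, and hence within $2C$ of $p_\tau$. This proves (4.4).

By regularity, $c_a(i)$ is within $\eta R+D+1$ of $Go$. So if $\mathcal A_i$ is nonempty, then $p_i$ is within $3\eta R+O(1)$ of an orbit point. By (4.4), all points $ao$ with $a\in\mathcal A_i$ lie within $R-i+5\eta R+O(1)$ of that orbit point. Since $2s'>2(h-1)\ge h$, Lemma 2.1 gives
$$\#\mathcal A_i\lesssim e^{2s'(R-i+5\eta R)}.$$
For $a\in\mathcal A_i$ we also have $d(p,ao)-d(p,o)=|a|-2j(a)\ge R-2i-3$. Summing over $i$ proves (4.3).

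Now let $f(\Lambda x)=\sum_{\gamma\in\Lambda}e^{-s'd(\gamma o,xo)}$. This function is positive, and it is finite because $\delta(\Lambda)<s'$. Applying (4.3) with $p=x^{-1}\gamma o$ and summing over $\gamma$ gives $T_{\mathcal A}f\le\kappa_Rf$. The set $\mathcal A$ is closed under inversion, so the Schur test gives $\|T_{\mathcal A}\|\le\kappa_R$. This rate is also below $\sigma$. $\square$

## 5 Cutting and gluing

Fix a surface layer $F=H/N=\pi_1(\Sigma)$ and numbers $s,L$, and write $\rho=\rho_{s,L}$. Let $\widehat\Sigma$ be $\Sigma$ if $\Sigma$ is closed, and its double otherwise. Give $\widehat\Sigma$ a metric of curvature $-1$ in which $\partial\Sigma$ is geodesic. Then $F$ is a subgroup of the cocompact Fuchsian group $\widehat F=\pi_1(\widehat\Sigma)$. All distances in this section refer to this metric, and $p_0\in\mathbb H^2$ is a fixed point.

Let $\Phi$ be the group of automorphisms of $F$ induced by $G$. By Definition 2.6(2), each $\varphi\in\Phi$ extends to an automorphism of $\widehat F$ induced by a homeomorphism of $\widehat\Sigma$. We write $\partial\varphi$ for the resulting homeomorphism of the circle at infinity. The surfaces $\Lambda\backslash\mathbb H^2$ and $\varphi(\Lambda)\backslash\mathbb H^2$ are homeomorphic for every $\Lambda\le F$.

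### 5.1 Localization

**Lemma 5.1.** There are an integer $k$ and a finite list of tuples $(c,w,i,j)$, with $c>0$, $w\in F$ and $1\le i,j\le k$, with the following property. For $\Lambda\le F$, let $\mu(\Lambda)$ be the supremum of
$$\sum_{(c,w,i,j)}\ \sum_{v\in\Lambda\backslash F}c\,\psi(v,i)\,\psi(vw,j)\tag{5.1}$$
over nonnegative unit vectors $\psi\in\ell^2\big((\Lambda\backslash F)\times\{1,\dots,k\}\big)$. Then
$$\sup_{\varphi\in\Phi}\mu(\varphi\Lambda)\le\rho(\Lambda)\le2\sup_{\varphi\in\Phi}\mu(\varphi\Lambda).$$

*Proof.* Put $\overline G=G/N$ and $Q=G/H$. The operator $P=P_{s,L}$ acts on $\ell^2(\Lambda\backslash\overline G)$, and there is a projection $q:\Lambda\backslash\overline G\to Q$. Apply property A to the image of $\{a:|a|\le L\}$, with $\varepsilon=\frac12$. Let $b_1,\dots,b_k\in\overline G$ be lifts of the elements of the resulting set $B$.

For $\psi\ge0$ and $z\in Q$, define $\psi_z(x)=\psi(x)\,\xi_{q(x)}(z)$. This vector is supported on $q^{-1}(zB)$, and
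$$\sum_z\|\psi_z\|^2=\|\psi\|^2,\qquad\sum_z\langle P\psi_z,\psi_z\rangle\ge\tfrac12\langle P\psi,\psi\rangle.$$
So the supremum over $z$ of the norm of the compression of $P$ to $q^{-1}(zB)$ lies between $\rho(\Lambda)/2$ and $\rho(\Lambda)$.

Let $\tilde z\in\overline G$ be a lift of $z$. The points of $q^{-1}(zB)$ are the cosets $\Lambda\tilde zyb_i$ with $y\in F$. They correspond bijectively to the pairs $\big((\tilde z^{-1}\Lambda\tilde z)y,\ i\big)$. Under this correspondence, the quadratic form of the compression is (5.1) for the group $\tilde z^{-1}\Lambda\tilde z$. The list has one tuple $(e^{-s|a|},w,i,j)$ for each relation $b_ia=wb_j$ in $\overline G$ with $|a|\le L$ and $w\in F$. It does not depend on $z$ or $\Lambda$. $\square$

Both $\mu$ and $\rho$ are invariant under conjugation in $F$. Fix $r>0$ such that every $w$ in the list moves $p_0$ by at most $r$. To the term of (5.1) with $v=\Lambda y$, we attach the projection of the segment $[yp_0,ywp_0]$ to the surface $\Lambda\backslash\mathbb H^2$. This path has length at most $r$.

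**Lemma 5.2.** Let $V\subseteq\Lambda\backslash\mathbb H^2$ be open and connected, and let $\Lambda'\le\Lambda$ be the image of $\pi_1(V)$. For any nonnegative unit vector $\psi$, the terms of (5.1) whose paths lie in $V$ have sum at most $\mu(\Lambda')$.

*Proof.* The set $V$ lifts homeomorphically to $\Lambda'\backslash\mathbb H^2$. Transport the restriction of $\psi$ along this lift and extend it by zero. All the terms in question then occur in (5.1) for $\Lambda'$. $\square$

### 5.2 Proof of Proposition 3.2

For finitely generated $\Lambda\le F$, define its *complexity* to be the pair (genus, number of ends) of $\Lambda\backslash\mathbb H^2$, ordered lexicographically. Complexity is invariant under $\Phi$.

**Lemma 5.3.** Let $\Lambda\le F$ be nontrivial and finitely generated. Suppose that every non-contractible loop in $Y=\Lambda\backslash\mathbb H^2$ is longer than $6r$. Then there is a finitely generated $\Lambda'<\Lambda$ of smaller complexity with $\mu(\Lambda')\ge\mu(\Lambda)/2$.

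*Proof.* We find a simple nonseparating geodesic $\kappa\subset Y$, either closed or joining two ends, whose distinct lifts to $\mathbb H^2$ are more than $3r$ apart.

Suppose first that $Y$ has positive genus. Let $\overline Y$ be the closed surface obtained by filling in the ends. Let $\kappa$ be a shortest closed curve in $Y$ with nonzero class in $H_1(\overline Y;\mathbb Z/2)$. It exists because $\Lambda$ is convex cocompact, and it is a primitive geodesic.

If two distinct lifts of $\kappa$ were within $3r$, a shortest segment between them would project to a path $\omega$ of length at most $3r$ with endpoints on $\kappa$. These endpoints divide $\kappa$ into two arcs, and each arc forms a non-contractible loop with $\omega$. Each arc is therefore longer than $3r$, so both loops are shorter than $\kappa$. Their classes sum to that of $\kappa$, which contradicts minimality. Thus the lifts are more than $3r$ apart. In particular $\kappa$ is simple, and it is nonseparating because its class is nonzero.

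Suppose next that $Y$ has genus zero. It has at least two ends, so it contains an isometrically embedded line $\kappa$ joining two different ends. Such a line does not separate $Y$. Two distinct lifts within $3r$ would give a path $\omega$ as before. Its endpoints are at most $3r$ apart along $\kappa$, so we would obtain a non-contractible loop of length at most $6r$. This is impossible.

Let $\Lambda'=\pi_1(Y\setminus\kappa)\le\Lambda$. The surface $\Lambda'\backslash\mathbb H^2$ is homeomorphic to $Y\setminus\kappa$. In the first case the genus drops. In the second case the genus remains zero and the number of ends drops.

The $r$-neighborhood of $\kappa$ is an embedded annulus or strip. Let $\kappa_+$ and $\kappa_-$ be its boundary curves. The complement of either one has fundamental group $\Lambda'$, and no path of length at most $r$ meets both. So every term of (5.1) has its path in $Y\setminus\kappa_+$ or in $Y\setminus\kappa_-$. Lemma 5.2 gives $\mu(\Lambda)\le2\mu(\Lambda')$. $\square$

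*Proof of Proposition 3.2.* The group $F$ is finitely generated and residually finite, and only finitely many of its conjugacy classes have translation length at most $6r$. Hence it has a characteristic subgroup $\Lambda_0$ of finite index whose nontrivial elements all have translation length greater than $6r$.

Given a nontrivial finitely generated $\Lambda_i\le\Lambda_0$, use Lemma 5.1 to choose $\varphi\in\Phi$ with $\mu(\varphi\Lambda_i)\ge\frac25\rho(\Lambda_i)$. Since $\varphi\Lambda_i\le\Lambda_0$, Lemma 5.3 applies to $\varphi\Lambda_i$ and gives a subgroup $\Lambda'$. Put $\Lambda_{i+1}=\varphi^{-1}\Lambda'$. Then
$$\rho(\Lambda_{i+1})\ge\mu(\Lambda')\ge\tfrac15\rho(\Lambda_i).$$
The complexity decreases at each step, so the process reaches the trivial group. $\square$

### 5.3 Proof of Proposition 3.3

We first find two arcs at infinity that stay far apart under all of $\Phi$.

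**Lemma 5.4.** For every $W>0$ there is a nontrivial $w\in F$ whose fixed points $w^\pm$ have disjoint closed arc neighborhoods $I^\pm$ with the following property. For every $\varphi\in\Phi$, the half-planes spanned by $\partial\varphi(I^-)$ and $\partial\varphi(I^+)$ are more than $W$ apart.

*Proof.* The pairs of half-planes at distance exactly $W$ form a compact set modulo $\widehat F$. The axes of $\widehat F$ are dense among all geodesics. So for each such pair, some axis has one endpoint in the interior of each of the two arcs at infinity. This condition is open, so the lifts of finitely many primitive closed geodesics of $\widehat\Sigma$ suffice for all pairs. They also suffice for pairs at a smaller positive distance, since such a pair contains a pair at distance $W$. Let $k_0$ be the largest self-intersection number among these closed geodesics.

Choose $w\in F$ whose axis covers a primitive closed geodesic in $\Sigma$ with more than $k_0$ self-intersections. These crossings are transverse. Hence, if $I^\pm$ are small enough, every primitive closed geodesic with a lift from $I^-$ to $I^+$ also has more than $k_0$ self-intersections.

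Suppose that the conclusion fails for some $\varphi$. Then a primitive closed geodesic with at most $k_0$ self-intersections has a lift from $\partial\varphi(I^-)$ to $\partial\varphi(I^+)$. The geodesic representing its image under $\varphi^{-1}$ has the same self-intersection number, and it has a lift from $I^-$ to $I^+$. This is a contradiction. $\square$

*Proof of Proposition 3.3.* Let $W$ be large in terms of $r$ and the systole of $\widehat\Sigma$, and take $w$ and $I^\pm$ from Lemma 5.4.

The limit set of each $\Lambda_i$ is a proper closed subset of the limit set of $F$, on which $F$ acts minimally. So we can conjugate $\Lambda_1$ in $F$ until its limit set misses $w^+$. A further conjugation by a large negative power of $w$ moves that limit set into $I^-$. In the same way, we conjugate $\Lambda_2$ so that its limit set lies in $I^+$. Let $\Lambda=\langle\Lambda_1,\Lambda_2\rangle$ for these conjugates. By Lemma 5.1 and conjugation invariance, it suffices to prove
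$$\mu(\varphi\Lambda)\le\mu(\varphi\Lambda_1)+\mu(\varphi\Lambda_2)\qquad\text{for all }\varphi\in\Phi.\tag{5.2}$$

Fix $\varphi$, and let $C_i$ be the convex hull of the limit set of $\varphi\Lambda_i$. By Lemma 5.4, the shortest segment from $C_1$ to $C_2$ is longer than $W$. Draw the two geodesics perpendicular to this segment at distance $r$ from its midpoint. They bound open half-planes $O_1\supset C_1$ and $O_2\supset C_2$ that cover $\mathbb H^2$ and overlap in a strip of width $2r$.

The half-plane $O_2$ is at distance at least $W/2-r$ from $C_1$. For large $W$, its nearest-point projection to $C_1$ therefore has diameter less than the systole of $\widehat\Sigma$. This projection is $\varphi\Lambda_1$-equivariant, so the $\varphi\Lambda_1$-translates of $O_2$ are pairwise disjoint. Thus $O_2$ embeds in $\varphi\Lambda_1\backslash\mathbb H^2$. Likewise $O_1$ embeds in $\varphi\Lambda_2\backslash\mathbb H^2$.

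Let $V_i$ be the surface $\varphi\Lambda_i\backslash\mathbb H^2$ with the embedded half-plane $\mathbb H^2\setminus O_i$ removed. Its fundamental group is $\varphi\Lambda_i$. By the Klein combination theorem, $\varphi\Lambda\backslash\mathbb H^2$ is the union of $V_1$ and $V_2$, glued along the strip $O_1\cap O_2$. A path of length at most $r$ cannot cross this strip, so it lies in $V_1$ or in $V_2$. Lemma 5.2 now gives (5.2). $\square$
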